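\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\TJ}{\textsc{Token Jumping}\xspace}
\newcommand{\YES}{\textsc{Yes}\xspace}

\title{A short proof of a linear kernel\\ for Token Jumping on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \TJ we are given two independent sets of size $k$ in a graph, and we must
decide whether one can be turned into the other by exchanging one vertex at a
time while preserving independence. Cranston, M\"uhlenthaler, and Peyrille
proved that the problem has a kernel of size $O(g^2+gk+k^2)$, where $g$ is the
genus of the graph. We give a short proof of the stronger bound $O(k+g)$. The
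algorithm runs in linear time and is given neither an embedding nor the genus.
Its analysis uses only the edge bounds that follow from Euler's formula.
\end{abstract}

\section{Introduction}

Place a \emph{token} on each vertex of an independent set of a graph. A
\emph{jump} moves one token to any unoccupied vertex, subject to the condition
that the occupied vertices are still independent afterwards. The problem \TJ
asks whether a given independent set $I$ of size $k$ can be turned into a second
one, $J$, by jumps. We refer to~\cite{survey} for a survey of this and related
reconfiguration problems.

\TJ is PSPACE-complete on planar graphs~\cite{HD} and W[1]-hard in general when
parameterized by $k$~\cite{IKOSUY}. It is fixed-parameter tractable on planar
graphs, by a result of Ito, Kami\'nski, and Ono~\cite{IKO}, and it has a
polynomial kernel on $K_{t,t}$-free graphs for each fixed $t$, by a result of
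Bousquet, Mary, and Parreau~\cite{BMP}. Cranston, M\"uhlenthaler, and
Peyrille~\cite{CMP} made the genus $g$ a second parameter and obtained a kernel
of size $O(g^2+gk+k^2)$. We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
\TJ parameterized by the number $k$ of tokens and the genus $g$ of the input
graph has a kernel with at most $135k+64g$ vertices and $O(k+g)$ edges. In
particular, it has a kernel of size $O(g^2+gk+k^2)$. The kernel is an induced
subgraph of the input graph, and it can be computed in linear time without any
information about $g$ or an embedding.
\end{theorem}

The idea of the proof is as follows. Unless the answer is clearly \YES, we can
extend $I\cup J$ to a set $X$ of at most $4k$ vertices in which every other
vertex has at least two neighbors (Lemma~\ref{lem:X}). We label each vertex
outside $X$ by two such neighbors and take a maximal independent set $A$ of
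$G-X$. A vertex of $A$ is \emph{pure} if each of its neighbors either belongs to
its label or carries the same label. All but $O(k+g)$ vertices of $A$ are pure,
because an impure vertex has three neighbors in $X$ in one of two fixed minors
of $G$ (Lemma~\ref{lem:impure}). We keep two pure vertices per label and $k$
more. The other pure vertices are deleted, along with their neighbors outside
$X$. If a token can ever reach a deleted vertex, then all tokens can instead be
gathered on the pure vertices that we kept (Theorem~\ref{thm:equiv}).

Several ingredients come from earlier work. Ito, Kami\'nski, and Ono~\cite{IKO}
grouped the vertices by their neighbors in $I\cup J$, and used vertices with at
most one such neighbor as a buffer. The count of labels in
Lemma~\ref{lem:labels} is the one used in~\cite{Cranston,CMP,BC}. The plan of
keeping two non-adjacent vertices in each large class and $k$ further vertices,
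and then freeing the classes one after another, appears in Cranston's preprint
on a linear kernel for planar graphs~\cite{Cranston}. Bousquet and
Cranston~\cite{BC} developed it into a linear kernel for $K_{3,r}$-minor-free
graphs, with $r$ fixed, and a kernel with $39k$ vertices for planar graphs.

Our contribution is a simpler way to find and count the vertices that are kept.
In~\cite{Cranston} they are found using a plane embedding. The proof
in~\cite{CMP} bounds the number of homotopy classes of paths between two
vertices, divides the surface into zones, filters each class down to a linear
forest, and then simulates a jump sequence step by step. The general proof
in~\cite{BC} analyzes the structure of a shortest sequence that frees a class.
Its algorithm depends on $r$, and for genus $g\geq1$ its estimates give
$O(g^{3/2}(k+g))$ vertices even when Heawood's and Euler's bounds are inserted,
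so they do not imply the bound of~\cite{CMP}. Here purity is read off from the
adjacency lists, and Lemma~\ref{lem:impure} takes the place of these arguments.
Maximal independent sets take the place of Heawood's theorem and the four color
theorem, and vertices with three or more neighbors in $I\cup J$ need no separate
treatment. We have not tried to optimize the constants.

In Section~\ref{sec:minor} we observe that the same algorithm also gives the
linear kernel of~\cite{BC} for $K_{3,r}$-minor-free graphs, with a constant that
is polynomial rather than exponential in $r$.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple; loops and parallel edges created by contractions
are discarded. For a vertex set $S$, we write $N[S]$ for the set of vertices
that lie in $S$ or have a neighbor in $S$. Two independent sets of size
$k\geq 1$ are \emph{TJ-equivalent} in $G$ if they are joined by a sequence of
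independent sets of $G$ of size $k$ in which consecutive sets share $k-1$
vertices. An instance $(G,I,J)$ of \TJ is a \YES-instance if $I$ and $J$ are
TJ-equivalent in $G$. A \emph{kernel} is an instance with the same answer that
is computed in polynomial time and whose size is bounded in terms of the
parameters.

We use two standard facts about the genus (see~\cite{MT}). First, it does not
increase when we take a minor. Second, by Euler's formula, every graph $H$ of
genus at most $g$ satisfies
\begin{align}
|E(H)| &\leq 3|V(H)|+6g, \label{eq:euler}\\
|E(H)| &\leq 2|V(H)|+4g \quad\text{if $H$ is bipartite.} \label{eq:bip}
\end{align}

All our jump sequences come from the next lemma, which holds in every graph. Its
proof uses the familiar translation between jumps and additions or removals of
tokens~\cite{KMM}.

\begin{lemma}\label{lem:transfer}
Let $d\geq1$, and let $S$ and $Q$ be independent sets of $G$ with
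$|S|\geq k+d-1$ and $|Q|\geq k$. Suppose that $Q$ has a partition into sets
$Q_1,\dots,Q_m$ such that $|S\cap N[Q_i]|\leq d\leq |Q_i|$ for all $i$. Then
every $k$-subset of $S$ is TJ-equivalent to every $k$-subset of $Q$ in
$G[S\cup Q]$.
\end{lemma}

\begin{proof}
Define independent sets by $S_0:=S$ and
$S_i:=(S_{i-1}\setminus N[Q_i])\cup Q_i$. Since $Q$ is independent, step $i$
removes no vertex of an earlier part $Q_j$. So it removes at most $d$ vertices
and then adds at least $d$. Hence $|S_i|\geq k+d-1\geq k$ and
$|S_{i-1}\cap S_i|\geq k-1$ for all $i$, and $Q\subseteq S_m$. The $k$-subsets
of any one set $S_i$ are pairwise TJ-equivalent, and some $k$-subset of
$S_{i-1}$ is at most one jump away from a $k$-subset of $S_i$. The lemma
follows.
\end{proof}

\section{A kernel for \TJ on surfaces}\label{sec:kernel}

Throughout this section, $(G,I,J)$ is an instance with $|I|=|J|=k$, and
$G=(V,E)$ has genus $g$. Let $L$ consist of the vertices outside $I\cup J$ that
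have at most one neighbor in $I\cup J$. Choose a maximal independent set $A_1$
of $G[L]$ and a maximal independent set $A_2$ of $G[L\setminus A_1]$, and put
$X:=I\cup J\cup A_1\cup A_2$.

\begin{lemma}\label{lem:X}
If $A_1$ or $A_2$ has a subset $Q$ of size $k$, then $I$ and $J$ are
TJ-equivalent in $G[I\cup J\cup Q]$. Otherwise $|X|\leq 4k$, and every vertex
outside $X$ has at least two neighbors in $X$.
\end{lemma}

\begin{proof}
In the first case, apply Lemma~\ref{lem:transfer} with $d=1$ and $Q$ partitioned
into singletons, once for $S=I$ and once for $S=J$. In the second case, the
bound on $|X|$ is clear. A vertex outside $X$ either has two neighbors in
$I\cup J$, or lies in $L$ and then, by maximality, has a neighbor in each of
$A_1$ and $A_2$.
\end{proof}

In the first case $(G[I\cup J\cup Q],I,J)$ is a kernel with at most $3k$
vertices, so we assume that the second case holds. We need three counting
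lemmas.

\begin{lemma}\label{lem:three}
Let $H$ be a minor of $G$ and let $Z\subseteq V(H)$. At most $2|Z|+4g$ vertices
of $H-Z$ have three or more neighbors in $Z$.
\end{lemma}

\begin{proof}
Let $U$ be the set of these vertices. Applying \eqref{eq:bip} to the bipartite
graph between $U$ and $Z$ gives $3|U|\leq 2(|U|+|Z|)+4g$.
\end{proof}

For each $v\in V\setminus X$, fix two distinct neighbors $x_1(v),x_2(v)\in X$
and call $\{x_1(v),x_2(v)\}$ the \emph{label} of $v$. Let $\mathcal P$ be the
set of labels that occur, and let $C_Y$ be the set of vertices with label $Y$.
The sets $C_Y$ partition $V\setminus X$. Note that a vertex of $C_Y$ may have
neighbors in $X\setminus Y$.

\begin{lemma}\label{lem:labels}
$|\mathcal P|\leq 3|X|+6g$.
\end{lemma}

\begin{proof}
Contract the edge $vx_1(v)$ for every $v\in V\setminus X$. This gives a minor of
$G$ with vertex set $X$ in which every label is an edge. Now apply
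\eqref{eq:euler}.
\end{proof}

Let $A$ be a maximal independent set of $G-X$. A vertex $a\in A$ with label $Y$
is \emph{pure} if $N(a)\subseteq Y\cup C_Y$, and \emph{impure} otherwise.

\begin{lemma}\label{lem:impure}
At most $4|X|+8g$ vertices of $A$ are impure.
\end{lemma}

\begin{proof}
For $i\in\{1,2\}$, let $G_i$ be the minor of $G$ with vertex set $X\cup A$
obtained by contracting the edge $vx_i(v)$ for every $v\notin X\cup A$. By
Lemma~\ref{lem:three}, it suffices to show that each impure vertex has three
neighbors in $X$ in at least one of $G_1$ and $G_2$.

Let $a$ be impure with label $Y$, and let $v\notin Y\cup C_Y$ be a neighbor of
$a$. In both minors, $a$ is adjacent to the two vertices of $Y$. If $v\in X$,
then $v$ is a third neighbor. Otherwise $v\notin X\cup A$, since $A$ is
independent. The label of $v$ is not $Y$, so $x_i(v)\notin Y$ for some $i$, and
$x_i(v)$ is a third neighbor of $a$ in $G_i$.
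\end{proof}

Call a label \emph{rich} if at least two pure vertices carry it, and let $R$ be
the set of pure vertices with a rich label. Algorithm~\ref{alg} constructs the
kernel.

\medskip
\begin{algorithm}[H]
\caption{Reduction algorithm}\label{alg}
\DontPrintSemicolon
Compute $X$, the labels, $A$, and $R$ as above.\;
For each rich label $Y$, mark two vertices of $R\cap C_Y$.\;
Mark $k$ further vertices of $R$, or all of $R$ if fewer than $k$ are
unmarked.\;
Let $Q$ be the set of marked vertices, and let $D:=R\setminus Q$.\;
\Return $(G',I,J)$, where $G':=G-(N[D]\setminus X)$.\;
\end{algorithm}
\medskip

The algorithm makes no reference to $g$. It runs in time $O(|V|+|E|)$: the three
maximal independent sets are found greedily, the labels are grouped by radix
sort, and everything else is a scan of the adjacency lists. Since $A$ is
independent, the vertices of $A$ that remain in $G'$ are exactly those of
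$A\setminus D$. In particular, $G'$ contains $X\cup Q$.

\begin{lemma}\label{lem:size}
$|V(G')|\leq 135k+64g$.
\end{lemma}

\begin{proof}
Let $Z:=X\cup(A\setminus D)$. The set $A\setminus D$ consists of the impure
vertices, at most two pure vertices for each label, and at most $k$ others. By
Lemmas~\ref{lem:X}, \ref{lem:labels}, and~\ref{lem:impure},
\[
|Z|\leq |X|+(4|X|+8g)+2(3|X|+6g)+k\leq 45k+20g.
\]
Let $v$ be a vertex of $G'-Z$. By maximality of $A$, it has a neighbor in $A$,
and this neighbor is not in $D$ because $v$ was not deleted. Counting also the
two vertices of its label, $v$ has at least three neighbors in $Z$. So
Lemma~\ref{lem:three} gives $|V(G')|\leq 3|Z|+4g\leq 135k+64g$.
\end{proof}

\begin{theorem}\label{thm:equiv}
The sets $I$ and $J$ are TJ-equivalent in $G$ if and only if they are
TJ-equivalent in $G'$.
\end{theorem}

\begin{proof}
A jump sequence in the induced subgraph $G'$ is also one in $G$. Conversely, fix
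a jump sequence from $I$ to $J$ in $G$. We may assume that $D\neq\emptyset$, as
otherwise $G'=G$; hence $|Q|\geq k$. Let $W$ be the union of the sets $C_Y$ over
all rich labels $Y$. The vertices of $D$ are pure and have rich labels, so every
deleted vertex lies in $W$. Thus we are done if the sequence avoids $W$.

Otherwise, as $I\cap W=\emptyset$, there is a first jump into $W$, say to a
vertex $w$ with rich label $Y$. All earlier sets of the sequence lie in $G'$.
Let $T$ be the set of positions of the $k-1$ tokens that do not move in this
jump. Then $T$ is disjoint from $W$, and it is disjoint from $Y$ because
$T\cup\{w\}$ is independent.

Partition $Q$ into the sets $Q_{Y'}:=Q\cap C_{Y'}$, where $Y'$ ranges over the
rich labels. Each part has at least two vertices, and purity gives
$N[Q_{Y'}]\subseteq Y'\cup C_{Y'}$. Choose distinct $q,q'\in Q_Y$. Since $T$
avoids $Y\cup C_Y$, the set $S:=T\cup\{q,q'\}$ is an independent set of $G'$ of
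size $k+1$, and
\[
S\cap N[Q_Y]=\{q,q'\},\qquad
S\cap N[Q_{Y'}]\subseteq Y'\quad\text{for every rich } Y'\neq Y.
\]
Let the token jump to $q$ instead of $w$, which yields a $k$-subset of $S$. By
Lemma~\ref{lem:transfer} with $d=2$, we conclude that $I$ is TJ-equivalent in
$G'$ to every $k$-subset of $Q$. Reversing the sequence shows the same for $J$.
Hence $I$ and $J$ are TJ-equivalent in $G'$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:size} and
Theorem~\ref{thm:equiv}, with the bound on the number of edges given by
\eqref{eq:euler}.

\section{A kernel for \TJ on $K_{3,r}$-minor-free graphs}\label{sec:minor}

Lemma~\ref{lem:X} and Theorem~\ref{thm:equiv} hold for every graph, so on other
graph classes only the size of $G'$ has to be estimated again. This gives a
short proof of the linear kernel of Bousquet and Cranston~\cite{BC}.

\begin{theorem}\label{thm:minor}
On $K_{3,r}$-minor-free graphs, \TJ has a kernel with $O(r^6k)$ vertices, which
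can be computed in linear time without knowing $r$.
\end{theorem}

\begin{proof}
Kostochka and Prince~\cite{KP} proved that, for $r\geq 6300$, a
$K_{3,r}$-minor-free graph on $n\geq r+3$ vertices has at most
$\frac12(r+3)(n-2)+1$ edges. Hence every minor of $G$ is $\delta$-degenerate,
where $\delta:=\max\{r,6300\}+2$. A minor with $n$ vertices therefore has at
most $\delta n$ edges and at most $\binom{\delta}{2}n$ triangles.

We claim that Lemma~\ref{lem:three} holds with the bound $c|Z|$, where
$c:=\delta+(r-1)\binom{\delta}{2}=O(r^3)$. The argument is standard (compare
\cite{OOW}). Start with the edgeless graph $F$ on $Z$, and consider in turn each
vertex $u$ of $H-Z$ with at least three neighbors in $Z$. If two of these
neighbors are not yet adjacent in $F$, add one such edge to $F$. This edge can
be realized by contracting $u$ into one of its ends, so $F$ is a minor of $H$,
and at most $\delta|Z|$ vertices $u$ add an edge. Every other $u$ is adjacent to
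all three vertices of a triangle of $F$. Any three vertices have at most $r-1$
common neighbors in $H$, which proves the claim.

The proofs of Lemmas~\ref{lem:labels} and~\ref{lem:impure} now give at most
$\delta|X|$ labels and at most $2c|X|$ impure vertices. As in
Lemma~\ref{lem:size}, we obtain
\[
|V(G')|\leq (c+1)\bigl((1+2c+2\delta)|X|+k\bigr)=O(r^6k).\qedhere
\]
\end{proof}

\end{document}
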